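\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\absconv}{\operatorname{absconv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Exact Loss in Convex-Hull Bounds\\ for Canonical Weibull Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
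\maketitle

\begin{abstract}
Consider the canonical process generated by independent symmetric variables with tails $e^{-t^r}$, where $0<r<1$. Hu and Wang showed that the convex-hull bound for its expected supremum cannot be reversed with a constant depending only on $r$. We determine the optimal constant for sets of $M$ points in $\R^N$, for all $M$ and $N$, up to factors depending on $r$. The largest loss in dimension $N$ is of order
\[
(N\log N)^{(1-r)/2}.
\]
The largest loss for $M$ points is of order $(\log M)^{(2-r)/(3r)}$ when $r<1/2$, and takes a different form when $r\ge1/2$. We also answer two further questions of Lata{\l}a. The convex-hull bound cannot be reversed for $\ell_q$-balls with $1<q<2$, and under a $4+\delta$ moment condition the optimal loss in dimension $N$ is of order $\sqrt{N/\log N}$.
\end{abstract}

\section{Introduction and statement of the main results}

Let $X_1,\dots,X_N$ be independent centered random variables. For $t\in\R^N$ and a nonempty bounded set $T\subset\R^N$, write
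\[
X_t:=\sum_{i=1}^Nt_iX_i,\qquad b_X(T):=\E\sup_{t\in T}X_t .
\]
One can bound $b_X(T)$ by enclosing $T-T$ in an absolutely convex hull. Put $p_k:=\log(k+2)$ and
\[
h_X(T):=\inf\Bigl\{\sup_{k\ge1}\|X_{y_k}\|_{L_{p_k}}:\ T-T\subset\absconv\{y_k:k\ge1\}\Bigr\},
\]
where the $y_k\in\R^N$ are arbitrary and $\absconv A=\operatorname{conv}(A\cup-A)$. Markov's inequality and a union bound give $b_X(T)\le Ch_X(T)$.

For Gaussian variables the reverse inequality follows from Talagrand's majorizing measure theorem \cite{TalBook}. It was proved by Bednorz and Lata{\l}a \cite{BL} for random signs, by Lata{\l}a and Tkocz \cite{LT} under two-sided conditions on the growth of moments, and recently by Hu, Wang and Wu \cite{HWW} for all symmetric variables with log-concave tails.

Lata{\l}a \cite{Lat23} studied heavier tails. Under a $4+\delta$ moment condition he reversed a version of the bound for linear images of the unit balls $B_q^N$, $q\ge2$, and deduced that a general symmetric set loses at most a factor of order $\sqrt N$. He asked whether the reversal holds for $B_q^N$ with $1<q<2$, whether $\sqrt N$ can be improved, and whether the method works for the following processes, whose suprema had been estimated by Bogucki \cite{Bog} using random permutations.

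\begin{definition}
Fix $0<r<1$, and let the $X_i$ be symmetric Weibull$(r)$ variables, so that $\Pp(|X_i|>t)=e^{-t^r}$ for $t\ge0$. For integers $N,M\ge3$, let $K_r(N,M)$ be the least constant $K$ such that
\[
h_X(T)\le K\,b_X(T)\qquad\text{for all }T\subset\R^N\text{ with }1\le|T|\le M .
\]
\end{definition}

Hu and Wang \cite{HW} answered the last question by proving that $K_r(N,M)$ is unbounded. Their example is a random set of sign vectors. They state no rate, although keeping track of the constants in their argument gives a loss of order $N^{(1-r)/2}$. We find the order of $K_r(N,M)$ in the whole range of both parameters.

Except in Theorem~\ref{thm:moments} and its proof, the $X_i$ are symmetric Weibull$(r)$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $r$, and $A\simeq B$ if also $B\lesssim A$. Dependence on other parameters is shown by subscripts. We use $\|\cdot\|_{L_p}$ for moments and $\|\cdot\|_p$ for norms of vectors, and $[N]=\{1,\dots,N\}$.

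\begin{notation}
Set
\[
s:=\frac1r,\qquad \gamma:=\frac{(s-1)(2s-1)}{2s+1},\qquad
\lambda:=\log N,\qquad L:=\lambda^{s-1},\qquad R:=\Bigl(\frac NL\Bigr)^{r},
\]
and, for $p\ge1$,
\[
\Phi_1(p):=\sqrt{p^{s-1}L\log(e+R/p)},\qquad
\Phi_2(p):=p^{(2s-1)/3},\qquad
\Phi_3(p):=\frac{p^{s-1}}{\log^\gamma(ep)} .
\]
Let $\Phi:=\min\{\Phi_1,\Phi_2,\Phi_3\}$.
\end{notation}

\begin{theorem}\label{thm:main}
Fix $0<r<1$. For all $N,M\ge3$,
\[
K_r(N,M)\simeq\Phi(Q),\qquad\text{where}\quad Q:=\max\{1,\min\{\log M,R\}\}.
\]
\end{theorem}

Letting one of the two parameters tend to infinity gives the following.

\begin{corollary}\label{cor:main}
Fix $0<r<1$. Then
\[
\sup_MK_r(N,M)\simeq(N\log N)^{\frac{1-r}2}
\]
and
\[
\sup_NK_r(N,M)\simeq
\begin{cases}
(\log M)^{\frac{2-r}{3r}},&0<r<\frac12,\\[4pt]
(\log M)^{\frac{1-r}r}(\log\log M)^{-\frac{(1-r)(2-r)}{r(2+r)}},&\frac12\le r<1.
\end{cases}
\]
\end{corollary}

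The same estimates give a negative answer to the question about $\ell_q$-balls. In particular, the failure occurs for explicit sets that are invariant under permutations and sign changes.

\begin{theorem}\label{thm:balls}
For $0<r<1$, $1<q<2$ and $N\ge3$,
\[
h_X(B_q^N)\simeq_q(\log N)^{(\frac1r-1)(\frac2q-1)}\,b_X(B_q^N).
\]
\end{theorem}

When high moments may be infinite, Lata{\l}a measures a countable set $S\subset\R^N$ by
\[
\mathcal M_X(S):=\inf_{u>0}\Bigl(u+\sum_{y\in S}\E|X_y|\mathbf 1_{\{|X_y|\ge u\}}\Bigr).
\]
For Weibull variables this is equivalent to the infimum of $\sup_k\|X_{y_k}\|_{L_{p_k}}$ over enumerations of $S$ \cite[Section 2]{Lat23}. Our last result settles his question about the factor $\sqrt N$.

\begin{theorem}\label{thm:moments}
\textup{(i)} Let $N\ge3$, and let the $X_i$ be independent and centered, with $0<\|X_i\|_{L_\alpha}\le B\|X_i\|_{L_2}<\infty$ for some $\alpha>4$. For every bounded set $T=-T\subset\R^N$ there is a finite set $S$ such that
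\[
T\subset\absconv S,\qquad \mathcal M_X(S)\lesssim_{\alpha,B}\sqrt{N/\log N}\;b_X(T).
\]
\textup{(ii)} Let the $X_i$ be independent and symmetric, with $\Pp(|X_i|>t)=(1+t)^{-a}$, $a>4$. For all large $N$ there is a finite nonzero set $T=-T\subset\R^N$ such that $\mathcal M_X(S)\gtrsim_a\sqrt{N/\log N}\,b_X(T)$ whenever $T$ lies in the closure of $\absconv S$.
\end{theorem}

We now describe the proof of Theorem~\ref{thm:main}. For the upper bound, Sudakov minoration reduces the problem to a single scale, where only the large coordinates of the vectors are expensive to cover. We cover them in three ways: by sign vectors in fixed blocks, one coordinate at a time, or by sign vectors in blocks adapted to $T$. These give $\Phi_1$, $\Phi_2$ and $\Phi_3$.

For the lower bound we keep two ideas of \cite{HW}: each point of $T$ is tested against itself, and VC theory handles coverings that depend on a random sample. The sets are different. When $N$ is at most polynomial in $Q$, we use sparse random signs and discard the coordinates on which the first covering vectors are large. In higher dimension we place random signs on graphs of polynomials over finite fields.

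Section 2 contains the known results that we use. Section 3 constructs coverings of sparse vectors, and Section 4 proves the upper bound at one scale. Sections 5 and 6 give the two examples. Section 7 completes the proofs.

\section{Moment estimates and preliminary tools}

For $p\ge1$ put $\rho_p(u):=\sqrt p\,\|u\|_2+p^s\|u\|_\infty$. Note that $\rho_{ap}\le a^s\rho_p$ for $a\ge1$. The moment inequality of Hitczenko, Montgomery-Smith and Oleszkiewicz \cite{HMO}, in the form given in \cite[Section 2]{HW}, says that
\begin{equation}\label{eq:HMO}
\|X_u\|_{L_p}\simeq\rho_p(u),\qquad p\ge1 .
\end{equation}
We therefore work with
\[
\fm(A):=\inf\Bigl\{\sup_k\rho_{p_k}(y_k):\ A\subset\absconv\{y_k:k\ge1\}\Bigr\}.
\]
This functional is monotone and homogeneous, and $\fm(\absconv A)=\fm(A)$. It is unchanged by adding zero coordinates, because coordinate projections do not increase $\rho_p$. If $0\in T$, then $T\subset T-T\subset2\absconv T$, so $h_X(T)\simeq\fm(T)$. Lata{\l}a's result for the Euclidean ball \cite[Sections 2 and 4.2]{Lat23} gives
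\begin{equation}\label{eq:ball}
\fm(B_2^N)\lesssim\sqrt N .
\end{equation}

\begin{lemma}\label{lem:basic}
\textup{(a)} If $p\ge1$ and $|A|\le e^p$, then $\fm(A)\lesssim\max_{z\in A}\rho_p(z)$.

\textup{(b)} For bounded sets $A_1,\dots,A_J$, we have $\fm(A_1+\dots+A_J)\lesssim\max_jj^3\,\fm(A_j)$.
\end{lemma}

\begin{proof}
For (a), list the elements of $A$ and continue with zeros. For (b), suppose that $A_j\subset\absconv\{y_{j,k}:k\ge1\}$. Since $\sum_j1/(2j^2)\le1$, the sum of the $A_j$ lies in the absolutely convex hull of the vectors $2j^2y_{j,k}$. Enumerate these so that the pair $(j,k)$ has rank $n\le(j+k)^2$. Then $p_n\le4p_jp_k$, and
\[
\rho_{p_n}(2j^2y_{j,k})\le2j^2(4p_j)^s\rho_{p_k}(y_{j,k})\lesssim j^3\rho_{p_k}(y_{j,k}).\qedhere
\]
\end{proof}

We represent $X_i=\eps_i\xi_i^s$, where the $\eps_i$ are random signs, the $\xi_i$ are exponential with mean one, and all are independent. Put $d_p(u):=\sqrt p\,\|u\|_2+p\|u\|_\infty$. The Sudakov minoration for exponential variables \cite{Tal94,Lat97} states that, with an absolute $c>0$,
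\begin{equation}\label{eq:sud}
\E\max_{t\in T}\sum_it_i\eps_i\xi_i\ge ca
\end{equation}
whenever $p\ge1$, $|T|\ge e^p$, and $d_p(t-t')\ge a$ for all distinct $t,t'\in T$.

\begin{lemma}\label{lem:sud}
\textup{(a)} Let $T$ be finite, $b_X(T)\le1$ and $p\ge1$. There is a map $\pi:T\to T$ with $|\pi(T)|\le e^p$ and $d_p(t-\pi t)\lesssim1$ for all $t\in T$.

\textup{(b)} For every nonempty family $\mathcal I$ of subsets of $[N]$, and with an absolute constant $C$,
\[
\log|\mathcal I|\le1+C\,\E\max_{I\in\mathcal I}\sum_{i\in I}\xi_i .
\]
\end{lemma}

\begin{proof}
We have $\xi_i\le1+|X_i|$ and $\E|X_i|\ge1$. By the contraction principle and Jensen's inequality, the left side of \eqref{eq:sud} is at most $2b_X(T)$. Hence a maximal $(3/c)$-separated subset of $(T,d_p)$ has fewer than $e^p$ points, which proves (a). For (b), if $p:=\log|\mathcal I|\ge1$, apply \eqref{eq:sud} to the indicator vectors, with $a=p$.
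\end{proof}

The next theorem is the Rademacher case of a result of Litvak, Pajor, Rudelson and Tomczak-Jaegermann \cite{LPRT}, which sharpened one of Giannopoulos and Hartzoulaki \cite{GH}.

\begin{theorem}\label{thm:poly}
There are absolute constants $c,C>0$ such that, for $n\ge Cd$, some $n$ vectors in $\{-1,1\}^d$ have an absolutely convex hull containing $c\bigl(B_\infty^d\cap\sqrt{\log(en/d)}\,B_2^d\bigr)$.
\end{theorem}

Finally, the relative deviation inequality of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL}, applied to halfspaces, gives the following.

\begin{theorem}\label{thm:VC}
Let $\sigma^1,\dots,\sigma^n$, $n\ge2$, be independent copies of a random vector $\sigma\in\R^d$. With probability at least $3/4$, for all $y\in\R^d$ and $u\ge0$,
\begin{equation}\label{eq:VC}
\frac1n\,\#\{j:|\ip y{\sigma^j}|>u\}\le2\,\Pp(|\ip y\sigma|>u)+\frac{Cd\log n}n,
\end{equation}
where $C$ is absolute.
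\end{theorem}

\section{Coverings of sparse vectors}

A sign vector with up to $p^{2s-1}$ nonzero coordinates has essentially the same $\rho_p$-norm as a coordinate vector. In this section we use such vectors to cover sets whose elements have small supports.

\begin{lemma}\label{lem:blocks}
Let $p\ge1$, and let $\mathcal C$ be a family of at most $e^p$ subsets of $[N]$, each of size at most $p^{2s-1}$. If every $z\in A$ is supported in a member of $\mathcal C$, then
\[
\fm(A)\lesssim\sup_{z\in A}\bigl(p^s\|z\|_\infty+p^{s-1/2}\|z\|_2\bigr).
\]
\end{lemma}

\begin{proof}
On each member of $\mathcal C$, of size $d$ say, apply Theorem~\ref{thm:poly} with $n=\lceil Cde^p\rceil$. The set $S$ of all the resulting vectors satisfies $\log|S|\lesssim p$, and $\rho_p\le2p^s$ on $S$. Thus $\fm(S)\lesssim p^s$. Each $z\in A$ belongs to $c^{-1}\max\{\|z\|_\infty,\|z\|_2/\sqrt p\}\absconv S$.
\end{proof}

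For real $m>0$ put $\Sigma_m:=\{z\in B_\infty^N:|\supp z|\le m\}$, and let
\[
n_0:=N/L^2=R^s/L .
\]

\begin{proposition}\label{prop:sparse}
If $0<m\le n_0$, then $\fm(\Sigma_m)\lesssim mL\log(en_0/m)$.
\end{proposition}

\begin{proof}
Put $D:=n_0/m\ge1$. If $m\le2\lambda$, then $\log(eD)\gtrsim\lambda$, and it suffices to use $\Sigma_m\subset mB_1^N$ and $\fm(B_1^N)\lesssim\lambda^s$.

Suppose that $m>2\lambda$, and put $k:=\lceil\lambda/\log(eD)\rceil$. Then $k\le2\lambda<m$ and $k\log(eD)\le3\lambda$. Partition $[N]$ into at most $2n_0$ cells of size at most $2L^2$. Group the cells into at most $\lceil m/k\rceil$ blocks of at most $3kD$ cells each. Let $A$ consist of the vectors in $\Sigma_k$ supported in a single block. Every element of $\Sigma_m$ is a sum of at most $m/k+\lceil m/k\rceil\le3m/k$ elements of $A$.

Each element of $A$ is supported in a union of at most $k$ cells of one block. There are at most $N(3eD)^k\le e^{C\lambda}$ such unions, each of size at most $2kL^2\le4\lambda^{2s-1}$. Lemma~\ref{lem:blocks}, with $p$ a constant multiple of $\lambda$, gives $\fm(A)\lesssim\lambda^s$. Hence $\fm(\Sigma_m)\lesssim(m/k)\lambda^s\le mL\log(eD)$.
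\end{proof}

To obtain a bound that does not involve $N$, we need blocks adapted to the given supports. They are produced by a greedy procedure in the spirit of the container method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:cont}
Let $\mathcal A$ be a nonempty family of subsets of $[N]$, let $k\ge1$ be an integer, and let $\mathcal I$ consist of all sets of size at most $k$ contained in a member of $\mathcal A$. If $|\mathcal I|\le D^k$, then there are at most $D^k$ sets of size at most $k+kD$ such that each member of $\mathcal A$ is contained in one of them.
\end{lemma}

\begin{proof}
For $|I|\le k$, let $n(I)$ be the number of ordered $(k-|I|)$-tuples that complete $I$ to a $k$-element member of $\mathcal I$. Since $\varnothing\in\mathcal I$, we have $n(\varnothing)<k!D^k\le(kD)^k$. For $I\in\mathcal I$ with $|I|<k$, we have $n(I)=\sum_{i\notin I}n(I\cup\{i\})$. Therefore
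\[
C(I):=I\cup\{i\notin I:\ n(I\cup\{i\})>n(I)/(kD)\}
\]
has at most $k+kD$ elements. Suppose that $A\in\mathcal A$ lies in none of these sets. Starting from $I=\varnothing$, add an element of $A\setminus C(I)$ to $I$, and do this $k$ times. The final set is a $k$-element member of $\mathcal I$, so $1=n(I)\le(kD)^{-k}n(\varnothing)<1$, a contradiction.
\end{proof}

\section{The upper bound at a single scale}

We now treat the sets that arise as increments between two consecutive nets.

\begin{proposition}\label{prop:scale}
Let $1\le p\le R$, and let $A\subset\R^N$ satisfy
\[
|A|\le e^{2p},\qquad\max_{z\in A}d_p(z)\le1,\qquad\E\max_{z\in A}|X_z|\le1 .
\]
Then $\fm(A)\lesssim\Phi(p)$.
\end{proposition}

\begin{proof}
Fix $\nu\in\{1,2,3\}$ and put $\theta:=\Phi_\nu(p)p^{-s}$. Write $z=z'+z''$, where $z''_i=z_i\mathbf 1_{\{|z_i|>\theta\}}$, and let $A'$ and $A''$ be the sets of the two parts. By Lemma~\ref{lem:basic}(a), $\fm(A')\lesssim1+\theta p^s\lesssim\Phi_\nu(p)$. By Lemma~\ref{lem:basic}(b), it remains to show that $\fm(A'')\lesssim\Phi_\nu(p)$.

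\smallskip
\emph{Case $\nu=1$.} Put $\omega:=\log(e+R/p)$. For $j\ge0$, the part of $z$ on which $2^j\theta<|z_i|\le2^{j+1}\theta$ belongs to $2^{j+1}\theta\,\Sigma_{m_j}$, where
\[
m_j:=\frac{4^{-j}}{p\theta^2}=\frac{4^{-j}p^s}{L\omega}\le n_0 .
\]
Since $n_0/m_j=4^j(R/p)^s\omega$, we have $\log(en_0/m_j)\lesssim(1+j)\omega$. Proposition~\ref{prop:sparse} gives
\[
\fm(2^{j+1}\theta\,\Sigma_{m_j})\lesssim(1+j)2^{-j}\theta p^s,
\]
and we conclude by Lemma~\ref{lem:basic}(b).

\smallskip
\emph{Case $\nu=2$.} Here $|\supp z''|\le1/(p\theta^2)=\Phi_2(p)$. With $a_i:=\max_{z\in A}|z_i|$, it follows that
\[
A''\subset\Phi_2(p)\absconv\{a_ie_i:i\le N\}.
\]
Conditionally on $(\xi_i)$, we have $\E_\eps|X_z|\ge|z_i||X_i|$ for all $z$ and $i$. Thus $\E\max_ia_i|X_i|\le1$. Order the coordinates so that $a_1\ge a_2\ge\cdots$. Then
\[
1\ge a_k\E\max_{i\le k}\xi_i^s\ge a_k\log^s(k+1).
\]
Hence $\rho_{p_k}(a_ke_k)\lesssim1$, as required.

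\smallskip
\emph{Case $\nu=3$.} Now $1/\theta=p\log^\gamma(ep)$. By Lemma~\ref{lem:basic}(a), we may assume that $p$ exceeds a constant depending on $r$. With $\eta=\eta(r)>0$ to be chosen, put
\[
\ell:=\eta\log p,\qquad k:=\lceil1/(\theta\ell^s)\rceil,\qquad Z_i:=|X_i|\mathbf 1_{\{\xi_i>\ell\}},\qquad\varphi(x):=(|x|-\theta/2)_+ .
\]
The function $\varphi$ is $1$-Lipschitz, and $\varphi(x)\le x^2/\theta$. We center the $Z_i$, symmetrize, and apply the contraction theorem \cite[Theorem 4.12]{LeT} conditionally on $(\xi_i)$. This gives
\[
\E\max_{z\in A}\sum_i\varphi(z_i)Z_i
\le\frac{\E Z_1}{p\theta}+2\E\max_{z\in A}\Bigl|\sum_i\eps_i\varphi(z_i)Z_i\Bigr|
\le\frac{\E Z_1}{p\theta}+4\E\max_{z\in A}|X_z|\le5 .
\]
The last step holds for large $p$ because $\E Z_1\lesssim e^{-\ell/2}=p^{-\eta/2}$.

Let $\mathcal I$ consist of the sets of size at most $k$ contained in some $\supp z''$. For such a set $I\subset\supp z''$, the inequality $\xi_i\le\ell+\ell^{1-s}Z_i$ yields
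\[
\sum_{i\in I}\xi_i\le k\ell+\frac{2\ell^{1-s}}\theta\sum_i\varphi(z_i)Z_i .
\]
The expected maximum of the left side is therefore at most $11k\ell$. By Lemma~\ref{lem:sud}(b),
\[
\log|\mathcal I|\le p_*:=C_0k\ell,
\]
where $C_0$ is absolute. Choose $\eta:=(s-1)/C_0$. Lemma~\ref{lem:cont}, with $D=p^{s-1}$, gives at most $e^{p_*}$ sets of size at most $2kp^{s-1}$ such that each $\supp z''$ lies in one of them. Moreover,
\[
p_*\simeq p(\log p)^{\gamma+1-s}=p(\log p)^{-2\gamma/(2s-1)} .
\]
Since $s<2s-1$, for large $p$ we have $p_*\le p$ and $2kp^{s-1}\le2p^s\le p_*^{2s-1}$. Lemma~\ref{lem:blocks} now gives
\[
\fm(A'')\lesssim p_*^s/p+p_*^{s-1/2}/\sqrt p\lesssim p^{s-1}(p_*/p)^{s-1/2}\simeq\Phi_3(p).\qedhere
\]
\end{proof}

\section{Sparse random sign sets}

We turn to lower bounds. The first example attains $\Phi_1$ when the dimension is at most polynomial in $Q$.

\begin{proposition}\label{prop:low}
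Let $C_1\ge1$ be a constant depending only on $r$. Suppose that $Q$ is sufficiently large, $Q\le R$ and $N\le Q^{C_1}$. Put $\omega:=\log(e+R/Q)$ and $m:=Q^s/(L\omega)$. There is a set $T\subset\Sigma_{2m}$ with $0\in T$ such that
\[
|T|\le e^Q,\qquad b_X(T)\lesssim\sqrt{Qm},\qquad\fm(T)\gtrsim Q^s .
\]
\end{proposition}

\begin{proof}
Since $\omega\lesssim\lambda\le C_1\log Q$, we have $m\ge Q^{(s+1)/2}$ for large $Q$. Put
\[
\delta:=\frac mN=\frac{(Q/R)^s}{L^2\omega}\le1 .
\]
Let $\sigma\in\{-1,0,1\}^N$ have independent symmetric coordinates with $\Pp(\sigma_i\ne0)=\delta$. From $\cosh x-1\le x^2e^{|x|}$ we get
\begin{equation}\label{eq:mgf}
\E e^{\tau\ip u\sigma}\le\exp\bigl(\delta\tau^2\|u\|_2^2e^{\tau\|u\|_\infty}\bigr),\qquad\tau>0 .
\end{equation}
Take $n:=\lfloor e^Q\rfloor-1$ independent copies of $\sigma$, and set $T:=\{0,\sigma^1,\dots,\sigma^n\}$. For fixed $x$ and $\tau\le1/\|x\|_\infty$, \eqref{eq:mgf} gives $\E\max_{t\in T}\ip tx\le Q/\tau+e\delta\tau\|x\|_2^2$. Optimizing in $\tau$ and taking $x=X$, we obtain
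\[
\E_\sigma b_X(T)\lesssim\sqrt{Q\delta}\,\E\|X\|_2+Q\,\E\|X\|_\infty\lesssim\sqrt{Qm}+Q\lambda^s\lesssim\sqrt{Qm}.
\]
By Chernoff's bound, all the $\sigma^j$ have between $m/2$ and $2m$ nonzero coordinates, except with probability $2e^{Q-m/8}$. We may thus fix a sample that has this property, satisfies \eqref{eq:VC}, and has $b_X(T)\lesssim\sqrt{Qm}$.

Suppose that $T\subset\absconv\{y_k\}$ and $\rho_{p_k}(y_k)\le W:=\kappa Q^s=\kappa mL\omega$ for all $k$. We derive a contradiction when $\kappa=\kappa(r)$ is small.

Let $J$ be the set of coordinates $i$ such that $|(y_k)_i|>W\lambda^{-s}$ for some $k\le\sqrt m$. Since $\|y_k\|_2\le W$, we have $|J|\le\sqrt m\,\lambda^{2s}\le m/4$. Put $u_k:=y_k\mathbf 1_{J^c}$ and $C_2:=(2C_1)^{s-1}$. Then
\begin{equation}\label{eq:flat}
\|u_k\|_2\le\frac W{\sqrt{p_k}},\qquad\|u_k\|_\infty\le\frac{C_2W}{Lp_k}.
\end{equation}
For $k\le\sqrt m$, the second bound holds because $p_k\le\lambda$. For $k>\sqrt m$, it follows from $\|y_k\|_\infty\le Wp_k^{-s}$ and $p_k\ge\lambda/(2C_1)$.

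Testing the inclusion against $\sigma^j\mathbf 1_{J^c}$ gives $\sup_k|\ip{u_k}{\sigma^j}|\ge m/4$. If $p_k>Q/2$, then
\[
|\ip{u_k}{\sigma^j}|\le2mWp_k^{-s}\le2^{s+1}\kappa m\le m/8 .
\]
Hence for every $j$ there is $k\le e^{Q/2}$ with $|\ip{u_k}{\sigma^j}|>m/8$.

Apply \eqref{eq:mgf} to $\pm u_k$ with $\tau=p_k/(C_2\kappa m)$. By \eqref{eq:flat}, $\tau\|u_k\|_\infty\le\omega$ and
\[
\delta\tau^2\|u_k\|_2^2e^\omega\le p_k(Q/R)^s\omega e^\omega\le C_3p_k ,
\]
where $C_3$ depends only on $r$, since $s>1$. Thus, for small $\kappa$,
\[
\Pp(|\ip{u_k}\sigma|>m/8)\le2\exp\Bigl(C_3p_k-\frac{p_k}{8C_2\kappa}\Bigr)\le2(k+2)^{-4}.
\]
Summing \eqref{eq:VC} over $k\le e^{Q/2}$ gives
\[
1\le4\sum_{k\ge1}(k+2)^{-4}+CNQe^{-Q/2},
\]
which is false for large $Q$.
\end{proof}

\section{Sign sets supported on graphs of polynomials}

In high dimension we prescribe, for each $k$, how many ways there are to locate $k$ nonzero coordinates of a point of $T$. There must be enough ways to obstruct coverings, and few enough to keep $b_X(T)$ small. We use the classical fact that a uniform random polynomial of degree less than $d$ over a finite field has $d$-wise independent values \cite{Jof}.

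\begin{proposition}\label{prop:high}
There is $C_4=C_4(r)\ge1$ with the following property. Let $Q$ be sufficiently large, let $\sqrt Q\le Q_0\le Q$, and let $m$ be an integer with $Q^{2s}Q_0^{1-2s}\le m\le Q^s$. There is a set $T\subset\R^{N'}$ with $0\in T$ such that
\[
\log|T|\le C_4Q,\qquad\log N'\le C_4(Qm^{-r}+\log Q),\qquad\fm(T)\gtrsim Q^s,
\]
and
\begin{equation}\label{eq:bhigh}
b_X(T)\lesssim\sqrt{Qm}+Q_0\log^{s-1}Q+\frac{Q^s}m\sum_{k\le m}k^{1-s}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} Put
\[
\beta:=Qm^{-r},\qquad n_1:=\lceil Q^{2s}\rceil,\qquad\ell:=\lceil2\log_2n_1\rceil,\qquad k_0:=\lceil Q_0/\ell\rceil .
\]
Note that $k_0\le Q\le m\le2^\ell$. Form a list of pairs $(d,a)$ consisting of $(k_0,\ell)$ and of
\[
\bigl(2^j,\lceil\beta2^{j(r-1)}\rceil\bigr)\qquad\text{for all }j\ge0\text{ with }2^j\le k_0\text{ and }\beta2^{j(r-1)}\ge\ell .
\]
For each pair, identify $[m]$ with a subset of $\mathbb F_{2^a}$, and take a polynomial of degree less than $d$ over that field. Together these polynomials define a map $f:[m]\to\Omega$, where $\Omega$ is the product of the fields. Let $\mathcal F$ be the set of all such maps. By interpolation, the restriction of a uniform $f\in\mathcal F$ to any $k$ given points is uniform on a set of size $2^{H(k)}$, where
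\[
H(k):=\sum_{(d,a)}a\min\{k,d\}.
\]
Summing two geometric series gives
\begin{equation}\label{eq:Hup}
H(k)\lesssim\ell\min\{k,k_0\}+\beta k^r,\qquad1\le k\le m .
\end{equation}
In the other direction,
\begin{equation}\label{eq:Hlow}
H(k)\ge\max\{k\ell,\beta k^r/2\},\qquad1\le k\le k_0 .
\end{equation}
Indeed, the pair $(k_0,\ell)$ contributes $k\ell$. Let $2^j\le k<2^{j+1}$. If the pair with index $j$ is on the list, it contributes at least $\beta2^{jr}$. Otherwise $\ell>\beta2^{j(r-1)}\ge\beta k^{r-1}$.

Let $\sigma^1,\dots,\sigma^n$, with $n:=\lceil e^Q\rceil$, be independent and uniform on $\{-1,1\}^m$. In $\R^{[m]\times\Omega}$ define
\[
t_{f,j}:=\sum_{x=1}^m\sigma^j_x\,e_{(x,f(x))},\qquad T:=\{0\}\cup\{t_{f,j}:f\in\mathcal F,\ j\le n\}.
\]
We have $|\mathcal F|=2^{H(m)}$ and $N'=m2^{H(1)}$. The bounds on $|T|$ and $N'$ follow from \eqref{eq:Hup}.

\smallskip
\emph{The expected supremum.} Let $\mathcal G_k$ be the family of $k$-element subsets of graphs of maps in $\mathcal F$, so that $|\mathcal G_k|=\binom mk2^{H(k)}$. The variable
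\[
Z:=\sum_{k=1}^m\frac{4^{-k}}{|\mathcal G_k|}\sum_{I\in\mathcal G_k}\exp\Bigl(\frac12\sum_{i\in I}\xi_i\Bigr)
\]
has mean at most one. Thus $U:=\log(1+Z)$ satisfies $\E U^s\lesssim1$. For all $k$ and all $I\in\mathcal G_k$,
\[
\sum_{i\in I}\xi_i\lesssim U+H(k)+k\log(em/k).
\]
Consequently, for every $f$, the $k$-th largest absolute value of a coordinate of $X^f:=(X_{(x,f(x))})_{x\le m}$ is at most a constant times $((U+H(k))/k)^s+\log^s(em/k)$. We can therefore write $X^f=u^f+v^f$, with $u^f$ and $v^f$ depending only on $X$, so that
\[
\|u^f\|_1\lesssim U^s+\sum_{k\le m}(H(k)/k)^s,\qquad\|v^f\|_2\lesssim\sqrt m .
\]
Given $X$, the subgaussian maximal inequality yields $\E_\sigma\max_{f,j}|\ip{\sigma^j}{v^f}|\lesssim\sqrt{Qm}$. By \eqref{eq:Hup},
\[
\sum_{k\le m}(H(k)/k)^s\lesssim k_0\ell^s+\beta^s\sum_{k\le m}k^{1-s}.
\]
This proves \eqref{eq:bhigh} on average over the signs. By Markov's inequality and Theorem~\ref{thm:VC}, we may fix signs for which both \eqref{eq:bhigh} and \eqref{eq:VC} hold.

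\smallskip
\emph{The obstruction to coverings.} Let $Y:=t_{f,j}$, with $f$ and $j$ independent and uniform. We claim that
\begin{equation}\label{eq:dom}
\|\ip Yy\|_{L_p}\le C_5\,mQ^{-s}\rho_p(y),\qquad p\ge1,\quad y\in\R^{N'},
\end{equation}
where $C_5$ depends only on $r$.

Suppose first that $p\ge Q_0$. The error term in \eqref{eq:VC} is at most $e^{-Q/2}$, and $|\ip Yy|\le m\|y\|_\infty$. For each fixed $f$, integration of \eqref{eq:VC} and Khintchine's inequality give
\begin{equation}\label{eq:cond}
\bigl(\E_j|\ip{t_{f,j}}y|^p\bigr)^{1/p}\lesssim\bigl(\sqrt{pm}+me^{-Q/(2p)}\bigr)\|y\|_\infty\lesssim m(p/Q)^s\|y\|_\infty .
\end{equation}
Here we used $m\ge Q^{2s}p^{1-2s}$ and $e^{-x/2}\lesssim x^{-s}$. This proves \eqref{eq:dom} for $p\ge Q_0$.

Now let $p<Q_0$. Outside a set $I$ of at most $n_1$ coordinates, the entries of $y$ are at most $Q^{-s}\|y\|_2$ in absolute value. These entries contribute at most $mQ^{-s}\|y\|_2$ to $|\ip Yy|$, so we may assume that $y$ is supported in $I$. Let $V$ be the number of points of $I$ on the graph of $f$. By \eqref{eq:Hlow},
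\[
\Pp(V\ge k)\le n_1^k2^{-H(k)}\le2^{-H(k)/2}\le2^{-\beta k^r/4},\qquad1\le k\le k_0 .
\]
It follows that $\|\min\{V,k_0\}\|_{L_p}\lesssim(p/\beta)^s=m(p/Q)^s$, and also that $\Pp(V\ge k_0)\le2^{-Q_0/2}$. On $\{V<k_0\}$ we use $|\ip Yy|\le V\|y\|_\infty$. On $\{V\ge k_0\}$ we condition on $f$ and use \eqref{eq:cond} with exponent $Q_0$. This gives
\[
\|\ip Yy\|_{L_p}\lesssim m\bigl((p/Q)^s+2^{-Q_0/(2p)}(Q_0/Q)^s\bigr)\|y\|_\infty\lesssim m(p/Q)^s\|y\|_\infty,
\]
and \eqref{eq:dom} is proved.

Finally, suppose that $T\subset\absconv\{y_k\}$ and $\rho_{p_k}(y_k)\le W$ for all $k$. Then $m=\ip YY\le\sup_k|\ip Y{y_k}|$. By \eqref{eq:dom} and Markov's inequality, this supremum exceeds $e^2C_5mQ^{-s}W$ with probability at most $\sum_k(k+2)^{-2}<1$. Hence $W\ge Q^s/(e^2C_5)$.
\end{proof}

\section{Proofs of the main theorems}

We now sum the estimates of Section 4 over all scales and choose the parameters in the two examples.

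\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation we may assume that $0\in T$. Then \eqref{eq:HMO} gives $\|t\|_2\lesssim\E|X_t|\le2b_X(T)$ for $t\in T$. If $Q$ is bounded in terms of $r$, then so is $M$ or $N$. In that case $K_r(N,M)\simeq1\simeq\Phi(Q)$, by Lemma~\ref{lem:basic}(a) or \eqref{eq:ball}. We may therefore assume that $Q=\min\{\log M,R\}$ is large.

\smallskip
\emph{Upper bound.} Let $|T|\le M$ and $b_X(T)\le1$, and put $J:=\lfloor\log_2Q\rfloor$. For $0\le j\le J$, let $\pi_j$ be given by Lemma~\ref{lem:sud}(a) with $p=2^{-j}Q$. If $Q=\log M$, take $\pi_0$ to be the identity. Put $\pi_{J+1}:=0$ and
\[
A_*:=\{t-\pi_0t:t\in T\},\qquad A_j:=\{\pi_jt-\pi_{j+1}t:t\in T\}\subset T-T .
\]
Then $T\subset A_*+A_0+\dots+A_J$. After division by a constant, $A_j$ satisfies the hypotheses of Proposition~\ref{prop:scale} with $p=2^{-j}Q$. Replacing $Q$ by $2^{-j}Q$ changes each logarithm in the definition of $\Phi$ by a factor of at most $1+j$. Hence, for some $c=c(r)>0$,
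\[
\fm(A_j)\lesssim\Phi(2^{-j}Q)\lesssim2^{-cj}\Phi(Q).
\]
Either $A_*=\{0\}$, or $Q=R$. In the second case \eqref{eq:ball} gives
\[
\fm(A_*)\lesssim\sqrt{N/R}=\sqrt{R^{s-1}L}\simeq\Phi(R),
\]
where the last step uses $L\lesssim\log^{s-1}R$. Lemma~\ref{lem:basic}(b) yields $\fm(T)\lesssim\Phi(Q)$.

\smallskip
\emph{Lower bound.} Put $C_1:=2C_4$. If $N\le Q^{C_1}$, Proposition~\ref{prop:low} gives
\[
K_r(N,M)\gtrsim Q^s/\sqrt{Qm}=\Phi_1(Q)\ge\Phi(Q).
\]
Suppose that $N>Q^{C_1}$. Replace $Q$ by $Q/C_4$, which changes $\Phi(Q)$ by a bounded factor. Now $C_4Q\le\log M$ and $C_4\log Q\le\lambda/2$. Choose
\[
Q_0:=Q\log^{-2\gamma/(2s-1)}(eQ),\qquad
m:=\Bigl\lceil\max\bigl\{(2C_4Q/\lambda)^s,\ Q^{(2s-1)/3},\ Q\log^{2\gamma}(eQ)\bigr\}\Bigr\rceil .
\]
For large $Q$ these satisfy the hypotheses of Proposition~\ref{prop:high}. The resulting set has at most $M$ points, and $N'\le N$.

We check that the right side of \eqref{eq:bhigh} is of order $\sqrt{Qm}$. The second term is at most $Q\log^\gamma(eQ)\le\sqrt{Qm}$. For the third term,
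\[
\frac{Q^s}m\sum_{k\le m}k^{1-s}\lesssim
\begin{cases}
Q^s/m\le\sqrt{Qm},&s>2,\\
Q^2\log(em)/m\lesssim Q,&s=2,\\
Q^sm^{1-s}\le Q,&s<2.
\end{cases}
\]
The first case uses $m^3\ge Q^{2s-1}$, and the second uses $2\gamma=6/5>1$. Since $Q\le m$, we conclude that
\[
K_r(N,M)\gtrsim\frac{Q^s}{\sqrt{Qm}}\simeq\min\bigl\{\sqrt{Q^{s-1}\lambda^s},\Phi_2(Q),\Phi_3(Q)\bigr\}\gtrsim\Phi(Q),
\]
because $\log(e+R/Q)\lesssim\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The constant $K_r(N,M)$ is nondecreasing in both variables. For large $N$ and $\log M\ge R$, it is of order $\Phi(R)\simeq\sqrt{N/R}=(N\log N)^{(1-r)/2}$. For fixed $M$ and all sufficiently large $N$, we have $Q=\log M$ and $\Phi(Q)=\min\{\Phi_2(Q),\Phi_3(Q)\}$. This minimum is of order $\Phi_2(Q)$ if $s>2$, and of order $\Phi_3(Q)$ if $s\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
We may assume that $N$ is large. Since $b_X(B_q^N)=\E\|X\|_{q/(q-1)}\simeq_qN^{1-1/q}$, we must show that
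\[
\fm(B_q^N)\simeq_qLn_0^{1-1/q}=L^{2/q-1}N^{1-1/q}.
\]
Proposition~\ref{prop:low}, with $Q=R$ and $C_1=2s$, gives a set $T\subset\Sigma_{2n_0}\subset(2n_0)^{1/q}B_q^N$ with $\fm(T)\gtrsim R^s=Ln_0$. This proves the lower bound.

For the upper bound, put $\theta:=n_0^{-1/q}$ and let $z\in B_q^N$. The part of $z$ on which $|z_i|\le\theta$ lies in $\theta^{1-q/2}B_2^N$. The part on which $2^j\theta<|z_i|\le2^{j+1}\theta$ lies in $2^{j+1}\theta\,\Sigma_{2^{-jq}n_0}$. By \eqref{eq:ball} and Proposition~\ref{prop:sparse},
\[
\fm(\theta^{1-q/2}B_2^N)\lesssim Ln_0^{1-1/q},\qquad
\fm(2^{j+1}\theta\,\Sigma_{2^{-jq}n_0})\lesssim(1+j)2^{-j(q-1)}Ln_0^{1-1/q}.
\]
Lemma~\ref{lem:basic}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Constants now depend on $\alpha$ and $B$ in (i), and on $a$ in (ii).

(i) Rescale so that $\E X_i^2=1$ and $b_X(T)=1$. H\"older's inequality gives $\E|X_i|\gtrsim1$, so $\E\sup_{t\in T}\ip t\eps\lesssim1$ by symmetrization. The Sudakov minoration for random signs \cite[Section 4.3]{LeT} then gives, for every $p>0$, a set $T_0\subset T$ with
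\[
|T_0|\le e^p,\qquad T\subset T_0+CB_1^N+Cp^{-1/2}B_2^N .
\]
Take $p=\frac14\log N$. Then $\mathcal M_X(T_0)\le\sum_{t\in T_0}\E|X_t|\le N^{1/4}$. For $S_1:=\{e_1,\dots,e_N\}$, the choice $u=N^{1/4}$ gives $\mathcal M_X(S_1)\le u+NB^4u^{-3}\lesssim N^{1/4}$. By \cite[Section 4.2]{Lat23}, there is a finite set $S_2$ with $B_2^N\subset\absconv S_2$ and $\mathcal M_X(S_2)\lesssim\sqrt N$. Since $\mathcal M_X$ is homogeneous and subadditive under unions, the set $S:=3T_0\cup3CS_1\cup3Cp^{-1/2}S_2$ has the required properties.

(ii) Let $\sigma^1,\dots,\sigma^n$, with $n:=\lceil N^{a+2}\rceil$, be independent copies of a uniform vector $\sigma\in\{-1,1\}^N$. Put $T:=\{\pm\sigma^j:j\le n\}$. Then $\E_\sigma b_X(T)\lesssim\sqrt{\log n}\,\E\|X\|_2$. Fix a sample that satisfies \eqref{eq:VC} and $b_X(T)\lesssim\sqrt{N\log N}$.

Put $c_0:=\E|X_1|$ and $W:=c_0N/10$. It suffices to show that $\mathcal M_X(S)\ge W$ whenever $T$ lies in the closure of $\absconv S$. If this fails, then
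\[
\sum_{y\in S}\E(|X_y|-W)_+\le W .
\]
Let $S':=\{y\in S:\|y\|_\infty>1/2\}$. For $y\in S'$, Jensen's inequality gives $\E(|X_y|-W)_+\ge\E(|X_1|/2-W)_+\gtrsim N^{1-a}$. Hence $|S'|\lesssim N^a$. Jensen's inequality also gives
\[
\E(|X_y|-W)_+\ge\E(c_0|\ip y\sigma|-W)_+\ge4W\,\Pp(|\ip y\sigma|>N/2),
\]
so the probabilities on the right have sum at most $1/4$.

Since $\ip{\sigma^j}{\sigma^j}=N$, for each $j$ some $y\in S$ satisfies $|\ip y{\sigma^j}|>N/2$, and this $y$ belongs to $S'$. Summing \eqref{eq:VC} over $S'$ gives
\[
1\le\frac12+\frac{CN^{a+1}\log n}n,
\]
which is false for large $N$.
\end{proof}

\end{document}
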